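\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\HIT}{\mathrm{HIT}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Strongly dense Hitchin representations]{Strongly dense Hitchin representations fill an open set when $n\geqslant 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $n\geqslant 3$, the set of strongly dense Hitchin representations of a closed surface group in $\SL_n(\R)$ has non-empty interior if and only if $n\geqslant 5$. In that range, $\SL_n(\Q)$ therefore contains strongly dense surface groups of every genus. For all $n\geqslant 3$, the strongly dense Hitchin representations with algebraic entries are dense. The proofs rest on a study of triples of flags on the limit curve.
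\end{abstract}

\maketitle
\sloppy

\section{Introduction}

A subgroup of $\SL_n(\R)$ is called {\em strongly dense}, after Breuillard, Green, Guralnick and Tao \cite{BGGT}, when any two of its elements either commute or generate a Zariski-dense subgroup. A representation is strongly dense when its image is. Long, Reid and Wolff \cite{LRW} proved that a Hitchin representation is strongly dense as soon as it avoids a certain countable union of proper subvarieties. Such a union might be dense, and it might contain every algebraic point. In this paper we determine when it is dense, and we find algebraic points outside it.

We first fix some notation. Let $\Gamma=\pi_1(\Sigma_g)$ be the fundamental group of a closed oriented surface of genus $g\geqslant 2$. A {\em Teichm\"uller representation} is the composition of a discrete faithful representation $\Gamma\to\SL_2(\R)$ with an irreducible representation $\SL_2(\R)\to\SL_n(\R)$. As in \cite{LRW}, $\HIT_n$ denotes a connected component of $\Hom(\Gamma,\SL_n(\R))$ containing one of these. It is a real analytic manifold, and its elements, the {\em Hitchin representations}, are discrete and faithful \cite{Labourie}. Our main result is:

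\begin{theorem}\label{thm:main}
Let $g\geqslant 2$ and $n\geqslant 3$. The set of strongly dense representations has non-empty interior in $\HIT_n$ if and only if $n\geqslant 5$.
\end{theorem}

The case $n=3$ of the theorem of \cite{LRW} is due to Long and Reid \cite{LR}. For split groups whose Weyl group contains $-1$, Jung proved that strong density is generic among Hitchin representations, also for many orbifold groups \cite{Jung1}, and that it is not an open condition \cite{Jung2}. He left openness undecided for $\SL_n(\R)$. Theorem~\ref{thm:main} shows that it fails at every point when $n=3,4$. We do not know of an earlier example, for any $n\geqslant 3$, of an open set of strongly dense Hitchin representations.

Breuillard, Guralnick and Larsen \cite{BGL} constructed strongly dense surface subgroups of classical groups over algebraically closed fields transcendental over $\Q$. For $n$ prime, they also obtained strongly dense free subgroups of $\SL_n$ over number fields, using division algebras. Hitchin representations require no transcendental parameter:

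\begin{theorem}\label{thm:arith}
Let $g\geqslant 2$, $n\geqslant 3$, and let $K\subset\R$ be a number field other than $\Q$. The strongly dense representations whose projectivization takes values in $\PGL_n(K)$ are dense in $\HIT_n$. If $n\geqslant 5$, then $\HIT_n$ contains strongly dense representations into $\SL_n(\Q)$.
\end{theorem}

The open set in Theorem~\ref{thm:main} has a simple description. Put $\nu=(-1)^{n-1}$. By a {\em form} we always mean a non-degenerate bilinear form $J$ on $\R^n$ or $\C^n$ with $J(u,v)=\nu J(v,u)$. A complete flag $(E^k)$ is {\em isotropic} for $J$ if $(E^k)^\perp=E^{n-k}$ for all $k$. Let $\Fl$ be the flag variety, and let $S\subset\Fl(\C)^3$ be the Zariski closure of the set of triples of flags that are isotropic for a common form. Each $\rho\in\HIT_n$ has a limit curve $\xi_\rho\colon\partial\Gamma\to\Fl(\R)$. A {\em triple} will mean a triple $t=(x,y,z)$ of distinct points of the circle $\partial\Gamma$. We set
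\[
U_n(\Gamma)=\{\rho\in\HIT_n : \xi_\rho(t)\notin S\text{ for every triple }t\}.
\]
For a matrix $M$ with singular values $\sigma_1\geqslant\dots\geqslant\sigma_n$, put $a_k(M)=\log(\sigma_k/\sigma_{k+1})$, and let $\mu_r(M)$ be the $r$-th smallest of these $n-1$ gaps. Let $h_r(\rho)$ be the critical exponent of the series $\sum_{\gamma\in\Gamma}e^{-s\mu_r(\rho(\gamma))}$.

\begin{theorem}\label{thm:open}
Let $g\geqslant 2$ and $n\geqslant 5$. The set $U_n(\Gamma)$ is open and consists of strongly dense representations. Moreover:
\begin{enumerate}
\item[(i)] the set $\{\rho\in\HIT_n : h_2(\rho)<1/3\}$ is open and non-empty, and almost every point of it belongs to $U_n(\Gamma)$;
\item[(ii)] for every $\rho_0\in\HIT_n$ there is a subgroup $\Gamma'\subset\Gamma$ of finite index such that $U_n(\Gamma')$ has full measure in a neighborhood of $\rho_0|_{\Gamma'}$.
\end{enumerate}
\end{theorem}

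We expect that, for $n\geqslant 5$, the set $U_n(\Gamma)$ has full measure in the whole of $\HIT_n$. We have not been able to prove this, or even that it is dense.

The threshold comes from a dimension count. Triples depend on three parameters, while $S$ has codimension $1$ for $n=3,4$ and at least $4$ for $n\geqslant 5$. As in \cite{Jung1}, we control Zariski closures by Sambarino's classification \cite{Sambarino}, which extends a theorem of Guichard. Theorem~\ref{thm:open} is then proved by covering arguments of the kind used in the transversality method of fractal geometry. For $n=3,4$ we construct two-generator subgroups preserving a form. Theorem~\ref{thm:arith} uses the familiar device of passing to a Galois conjugate.

\section{Proofs.}

Throughout, $n\geqslant 3$. We write $|\gamma|$ for word length in the standard generators, and $\gamma^+,\gamma^-$ for the attracting and repelling fixed points of $\gamma\neq 1$. Let $\mathfrak g=\mathfrak{sl}_n(\R)$, and let $\mathfrak b_x\subset\mathfrak g$ be the stabilizer of $\xi_\rho(x)$. We use the following standard properties of Hitchin representations; see \cite{Labourie,FG,GW,BCLS,BPS}. The constants are uniform for $\rho$ in compact subsets of $\HIT_n$.

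\begin{enumerate}
\item[(A1)] For $\gamma\neq 1$, the eigenvalues of $\rho(\gamma)$ are real, distinct and of the same sign, and its attracting flag is $\xi_\rho(\gamma^+)$. If the points $x_i$ are distinct and $\sum k_i\leqslant n$, the sum $\sum\xi_\rho^{k_i}(x_i)$ is direct. The same holds for the dual representation.
\item[(A2)] On a complex neighborhood of any point of $\HIT_n$, the flag $\xi_\rho(x)$ is continuous in $(\rho,x)$ and holomorphic in $\rho$. Hence all its derivatives in $\rho$ are continuous in $(\rho,x)$.
\item[(A3)] We have $a_k(\rho(\gamma))\geqslant|\gamma|/C-C$. Suppose $\rho_m\to\rho$, $\gamma_m\to x\in\partial\Gamma$ and $\gamma_m^{-1}\to y\in\partial\Gamma$. Then every limit point of $\wedge^k\rho_m(\gamma_m)/\|\wedge^k\rho_m(\gamma_m)\|$ has the form $w\mapsto(w\wedge\zeta')\zeta$, where $\zeta$ and $\zeta'$ are Pl\"ucker vectors of $\xi^k_\rho(x)$ and $\xi^{n-k}_\rho(y)$.
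\item[(A4)] Let $I_\gamma\subset\partial\Gamma$ be the set of endpoints of geodesic rays from $1$ through $\gamma$. Then $\xi_\rho^k(I_\gamma)$ has diameter at most $Ce^{-a_k(\rho(\gamma))}$. For $x\in I_\gamma$, the map $\mathfrak g\to\mathfrak g/\mathfrak b_x$ induced by $\Ad\rho(\gamma)$ has norm at most $Ce^{-|\gamma|/C}$.
\end{enumerate}

Put $\omega_k(M)=\log\|\wedge^kM\|$, so that $a_k=2\omega_k-\omega_{k-1}-\omega_{k+1}$. By (A1) and (A3),
\begin{equation}\label{eq:add}
a_k(\rho(\gamma\delta))=a_k(\rho(\gamma))+a_k(\rho(\delta))+O(1)
\end{equation}
as long as $|\gamma|+|\delta|-|\gamma\delta|$ stays bounded. Apply this to a geodesic word cut into blocks of a large fixed length. We find that, given $\theta>0$, every $\rho_0$ has a neighborhood on which
\begin{equation}\label{eq:near}
a_k(\rho(\gamma))\geqslant(1-\theta)\,a_k(\rho_0(\gamma))-C\qquad\text{for all $\gamma$ and $k$.}
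\end{equation}
In particular $h_2$ is upper semicontinuous.

The proof of Theorem~\ref{thm:open} requires five lemmas. The first relates strong density to $S$.

\begin{lemma}\label{lem:form}
A representation $\rho\in\HIT_n$ fails to be strongly dense if and only if the image of some non-abelian subgroup of $\Gamma$ preserves a form. The set $U_n(\Gamma)$ is open and consists of strongly dense representations. If $n\geqslant 5$, then $S$ has codimension at least $4$.
\end{lemma}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be non-abelian. By \cite[Theorem B and its corollary]{Sambarino}, the Zariski closure $G$ of $\rho(\Gamma')$ is strongly irreducible. Moreover, the semisimple part of its Lie algebra is one of the following: $\mathfrak g$; a principal $\mathfrak{sl}_2$; $\mathfrak{sp}_n$ with $n$ even; $\mathfrak{so}(k,k+1)$ with $n=2k+1$; or $\mathfrak g_2$ with $n=7$. Strong irreducibility and (A1) imply that the identity component of $G$ is semisimple. So if $G\neq\SL_n(\R)$, a subgroup of finite index in $\rho(\Gamma')$ preserves a form. The converse is clear.

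If $\rho(\Gamma')$ preserves a form, the attracting flags of its non-trivial elements are isotropic, so $\rho\notin U_n(\Gamma)$. The set $U_n(\Gamma)$ is open by (A2), because $\Gamma$ acts cocompactly on triples and $S$ is closed and $\SL_n$-invariant.

Finally, write $n=2k$ or $n=2k+1$. Up to scale, forms depend on $k(2k-1)-1$ or $2k^2+3k$ parameters respectively. The isotropic flags of a given form depend on $k^2$ parameters. Since $\dim\Fl=n(n-1)/2$, the codimension of $S$ is at least $(k-1)^2$ or $k^2$ respectively.
\end{proof}

\begin{lemma}\label{lem:dominant}
For every triple $t$, the set $\{\xi_\rho(t):\rho\in\HIT_n\}$ is Zariski-dense in $\Fl(\C)^3$.
\end{lemma}

\begin{proof}
Let $V$ be its Zariski closure, which is invariant under $\PGL_n(\C)$. Choose a pseudo-Anosov class $\phi$ whose two invariant laminations $\lambda,\lambda'$ are maximal \cite{MS}. The conjugates of $\phi$ provide infinitely many laminations $\lambda$, and a point of $\partial\Gamma$ is an endpoint of a lifted leaf of at most one minimal lamination. So we may assume that no point of $t$ is an endpoint of a leaf of the lift $\tilde\lambda$.

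Each leaf of $\tilde\lambda$ then has a side containing at least two points of $t$. The intersection of these closed half-planes is a complementary triangle $\Delta$, namely the median of $t$ in the dual tree. Each of the three arcs cut off by $\Delta$ contains exactly one point of $t$.

By \cite[Theorem 5.5]{CB}, a non-zero power of $\phi$ is represented by an automorphism $\psi$ of $\Gamma$ with exactly six fixed points on $\partial\Gamma$, alternately repelling and attracting. The repelling ones are the vertices of $\Delta$, and the attracting ones are the vertices of a complementary triangle of $\tilde\lambda'$. Hence $\psi^m(t)$ converges to the triple $t'$ of attracting points. After taking a further power, $\rho\mapsto\rho\circ\psi$ preserves $\HIT_n$. Since $\xi_{\rho\circ\psi^m}(t)=\xi_\rho(\psi^m(t))$, we get $\xi_\rho(t')\in V$ for all $\rho\in\HIT_n$.

A generic triple of flags is determined up to $\PGL_n(\R)$ by its triple ratios \cite{FG}. Let $\tau_1,\dots,\tau_{4g-4}$ be the vectors of logarithmic triple ratios attached by $\xi_\rho$ to the complementary triangles of $\lambda'$. Bonahon and Dreyer \cite{BD} show that, as $\rho$ varies, these take all values satisfying one relation $\sum_i\Lambda(\tau_i)=0$, where $\Lambda$ is a linear map to $\R^{\lfloor(n-1)/2\rfloor}$. In particular, any single $\tau_i$ can be prescribed. So $V$ contains every real triple of flags with positive triple ratios. These form an open subset of $\Fl(\R)^3$.
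\end{proof}

\begin{lemma}\label{lem:cover}
Let $r\in\{1,2\}$ and $s>h_r(\rho_0)$. There is a neighborhood $Q$ of $\rho_0$ with the following property. For small $\eps>0$, the circle $\partial\Gamma$ is covered by $O(\eps^{-s})$ sets $I$ such that, with at most $r-1$ exceptional indices $k$ depending only on $I$, the diameter of $\xi^k_\rho(I)$ is at most $\eps$ for all $\rho\in Q$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $(1-\theta)s>h_r(\rho_0)$, and a compact neighborhood $Q$ on which \eqref{eq:near} holds. Along a geodesic ray from $1$, the quantity $\mu_r(\rho_0(\gamma))$ tends to infinity by steps bounded by some $C_1$. So for each $R>0$ the sets $I_\gamma$ with $R\leqslant\mu_r(\rho_0(\gamma))\leqslant R+C_1$ cover $\partial\Gamma$. There are $O(e^{(1-\theta)sR})$ of them. For each one, $a_k(\rho_0(\gamma))\geqslant R$ with at most $r-1$ exceptions. For the other $k$, (A4) and \eqref{eq:near} bound the diameter of $\xi_\rho^k(I_\gamma)$ by $Ce^{-(1-\theta)R}$. Choose $R$ so that this equals $\eps$.
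\end{proof}

The next lemma combines bending with total positivity, in the spirit of \cite{BHMM}.

\begin{lemma}\label{lem:bend}
There is $\rho\in\HIT_n$ with $h_2(\rho)<1/3$.
\end{lemma}

\begin{proof}
Fix a pants decomposition of $\Sigma_g$, orient its curves, and take a hyperbolic metric in which they all have length $L$. The critical exponent of the pants groups tends to $0$ as $L\to\infty$ (see \cite{McMullen}). Fix $L$ so that it is less than some $s<1/3$.

Write the irreducible representation of $\SL_2(\R)$ in the basis of normalized monomials. The translation by $u$ along the imaginary axis maps to $e^{uH}$, where $H=\frac12\mathrm{diag}(n-1,n-3,\dots,1-n)$. The translation by $d>0$ along the unit circle maps to $P(d)=e^{dH'}$. Here $H'$ is symmetric and conjugate to $H$, with positive entries next to the diagonal and zeros elsewhere. Thus $a_k(P(d))=d$. On $\wedge^k\R^n$, the matrix $H'$ acts by an irreducible non-negative matrix. So by the Perron--Frobenius theorem there is $c>0$ such that
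\begin{equation}\label{eq:PF}
\text{every entry of $\wedge^kP(d)$ is at least $c\,\|\wedge^kP(d)\|$}
\end{equation}
whenever $d$ is at least the minimal distance between two lifts of pants curves.

Let $b=\mathrm{diag}(b_1,\dots,b_n)$ be traceless, and put $b^*=-\mathrm{diag}(b_n,\dots,b_1)$. Let $\rho_b$ be obtained from the Teichm\"uller representation by bending along each pants curve by $e^b$. We may assume $\rho_b\in\HIT_n$, since the possible choices of $\HIT_n$ differ by conjugations and sign characters, which do not affect $h_2$.

Fix a point $o$ on a lift $\ell_0$ of a pants curve. For $\gamma\in\Gamma$, let $\ell_0,\ell_1,\dots,\ell_m=\gamma\ell_0$ be the successive lifts met on the way from $\ell_0$ to $\gamma\ell_0$. Join $o$ to $\gamma o$ by segments of signed length $u_i$ along $\ell_i$, alternating with the common perpendiculars of $\ell_{i-1}$ and $\ell_i$, of length $d_i$. Then
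\[
\rho_b(\gamma)=M\,D_0P(d_1)D_1\cdots P(d_m)D_m\,M',
\]
where $M,M'$ range in a finite set, and $D_i$ is $e^{u_iH+b}$ or $e^{u_iH+b^*}$ according to the direction in which $\ell_i$ is crossed.

By \eqref{eq:PF}, the value of $\omega_k$ on $D_0P(d_1)\cdots D_m$ is at least $m\log c$ plus the sum of its values on the factors. The functions $\omega_{k\pm1}$ are subadditive. With $C_0=-2\log c$, which is independent of $b$, we obtain
\[
a_k(\rho_b(\gamma))\geqslant\sum_{i=1}^m(d_i-C_0)+\sum_{i=0}^m a_k(D_i)-C.
\]
Averaging over the indices of the two smallest gaps of $\rho_b(\gamma)$ gives
\[
\mu_2(\rho_b(\gamma))\geqslant\sum_{i=1}^m(d_i-C_0)+\frac12\sum_{i=0}^m\mu_2(D_i)-C.
\]
The element $\gamma$ is determined by the $u_i$ and the projections to $\Sigma_g$ of the perpendiculars. Once these projections are given, each $u_i$ lies in a fixed coset of $L\Z$. Therefore
\[
\sum_\gamma e^{-s\mu_2(\rho_b(\gamma))}\leqslant C'\sum_{m\geqslant0}\Theta^m\,\Xi(b)^{m+1}.
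\]
Here $\Theta$ is the sum of $e^{-s(d-C_0)}$ over the lengths $d$ of the oriented orthogeodesics of the pants. It is finite by the choice of $s$. The number $\Xi(b)$ is the supremum, over cosets of $L\Z$ and over $b'\in\{b,b^*\}$, of the sum of $\exp(-\frac s2\mu_2(e^{uH+b'}))$ for $u$ in the coset.

It remains to make $\Xi$ small. Choose $b$ so that the slopes $r_{pq}=(b_p-b_q)/(q-p)$, $p<q$, are pairwise distinct; $b^*$ has the same slopes. Two different gaps of $e^{uH+Rb}$ are bounded below by $|u+Rr_{pq}|$ and $|u+Rr_{p'q'}|$ for two different pairs of indices. So $\mu_2(e^{uH+Rb})$ is at least a constant multiple of $R$, and also at least $\min_{p<q}|u+Rr_{pq}|$. Hence $\Xi(Rb)\to0$ as $R\to\infty$, and $h_2(\rho_{Rb})\leqslant s$ for large $R$.
\end{proof}

\begin{lemma}\label{lem:submersion}
Let $\rho_0\in\HIT_n$, and let $\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index in $\Gamma$ with trivial intersection. If $m$ is large, then for every triple $t$ the map $\rho\mapsto\xi_\rho(t)\in\Fl(\R)^3$, defined on the Hitchin representations of $\Gamma_m$, is a submersion at $\rho_0|_{\Gamma_m}$.
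\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\mathfrak g$ by $\Ad\rho_0$. We begin with an observation.

\smallskip
\noindent$(*)$ {\em If $Y\in\mathfrak g$ and $\gamma^{-1}Y$ is bounded for $\gamma$ near some point of $\partial\Gamma$, then $Y=0$.}
\smallskip

\noindent Indeed, (A4) gives $Y\in\mathfrak b_x$ for all $x$ in an arc. So $Y$ has $n+1$ eigenlines in general position, and is scalar.

Let $\mathcal C$ be the Cayley complex of $\Gamma$, a cellulation of the plane. We consider chains and cochains on $\mathcal C$ with values in $\mathfrak g$, paired by the trace form. Fix representatives $e$ of the orbits of cells, and give a value $Y$ on the cell $\gamma e$ the norm $\|\gamma^{-1}Y\|$.

A $\Gamma_m$-equivariant $1$-cocycle $c$ defines a tangent vector $\gamma\mapsto\int_1^\gamma c$ at $\rho_0|_{\Gamma_m}$. The corresponding variation of $\xi_\rho(x)$ is $\int_1^xc\in\mathfrak g/\mathfrak b_x$, the sum of $c$ along a geodesic ray $[1,x)$, which converges by (A4). For $x=\gamma^+$ with $\gamma\in\Gamma_m$, this follows by differentiating $\rho(\gamma)\xi_\rho(x)=\xi_\rho(x)$ and summing a geometric series. It extends to all $x$ by continuity.

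Suppose that the conclusion fails at a triple $t_m$ for infinitely many $m$. As $\Gamma_m$ is normal, we may translate $t_m$ by $\Gamma$ and assume that $t_m$ tends to a triple $t$. There are elements $A_p\in\mathfrak b_p^\perp$, $p\in t_m$, the largest of norm $1$, such that the chain $z_m=\sum_pA_p\,[1,p)$ annihilates all $\Gamma_m$-equivariant cocycles. By (A4), the norm of $z_m$ on an edge at distance $j$ from $1$ is $O(e^{-j/C})$. So $z_m'=\sum_{\gamma\in\Gamma_m}\gamma z_m$ is bounded independently of $m$. Viewed as a chain on the finite complex $\mathcal C/\Gamma_m$, it annihilates all cocycles. Hence $z'_m=\partial u_m$ for an equivariant $2$-chain $u_m$.

We claim that the $u_m$ are uniformly bounded. By $(*)$ and compactness, there is $R$ such that every $Y\in\mathfrak g$ satisfies $\|\gamma^{-1}Y\|\geqslant2\|Y\|$ for some $|\gamma|\leqslant R$. Apply this at a cell where $u_m$ has maximal norm. The value of $u_m$ on the resulting nearby cell differs from its value on the first cell by boundedly many values of $\partial u_m$. So $\|u_m\|_\infty\geqslant2\|u_m\|_\infty-C\|z'_m\|_\infty$, which proves the claim.

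Since $\bigcap\Gamma_m=\{1\}$, the difference $z'_m-z_m$ tends to $0$ on each edge. A subsequence thus yields a bounded $2$-chain $u$ with $\partial u=\sum_{p\in t}A_p\,[1,p)$, where the $A_p$ are not all zero. Near any point of $\partial\Gamma$ outside $t$, the chain $u$ is constant, hence zero by $(*)$. But its values on the two sides of $p\in t$ differ by $\pm A_p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The first assertion is in Lemma~\ref{lem:form}.

(i) The set $\{h_2<1/3\}$ is open by \eqref{eq:near} and non-empty by Lemma~\ref{lem:bend}. Let $h_2(\rho_0)<s<1/3$, and let $Q$ be a closed coordinate cube around $\rho_0$ as in Lemma~\ref{lem:cover} with $r=2$. We must show that $Q\setminus U_n(\Gamma)$ has measure zero.

For $\mathbf i=(i_1,i_2,i_3)\in\{1,\dots,n-1\}^3$, let $\pi_{\mathbf i}$ be the map on $\Fl^3$ that forgets the subspace of dimension $i_j$ in the $j$-th flag. Its fibers have dimension $3$ and $S$ has codimension at least $4$. So $\pi_{\mathbf i}(S)$ is a proper closed subvariety. Choose a real analytic function $\Phi_{\mathbf i}$ on $\pi_{\mathbf i}(\Fl(\R)^3)$ that vanishes exactly on the real points of $\pi_{\mathbf i}(S)$, and put
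\[
\Psi_{\mathbf i,t}(\rho)=\Phi_{\mathbf i}(\pi_{\mathbf i}(\xi_\rho(t))).
\]
For each triple $t$, this is an analytic function on $\HIT_n$. It is not identically zero by Lemma~\ref{lem:dominant}, so it vanishes to finite order at each of its zeros. By (A2), each of its derivatives is bounded on $Q$ uniformly in $t$.

If $\rho\in Q\setminus U_n(\Gamma)$, there is a triple $t$ with $\Psi_{\mathbf i,t}(\rho)=0$ for all $\mathbf i$. So there are multi-indices $\beta(\mathbf i)$, coordinate directions $l(\mathbf i)$ and a rational $c>0$ such that
\begin{equation}\label{eq:deflate}
\partial^{\beta(\mathbf i)}\Psi_{\mathbf i,t}(\rho)=0\quad\text{and}\quad|\partial_{l(\mathbf i)}\partial^{\beta(\mathbf i)}\Psi_{\mathbf i,t}(\rho)|\geqslant c\qquad\text{for all }\mathbf i.
\end{equation}
There are countably many choices of $(\beta,l,c)$. Fix one, and let $B$ be the set of $\rho\in Q$ that satisfy \eqref{eq:deflate} for some triple $t$. It suffices to show that $B$ is null.

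By Lemma~\ref{lem:cover}, the triples are covered by $O(\eps^{-3s})$ boxes $I_1\times I_2\times I_3$. Consider one box and a triple $t_0$ in it. Let $\mathbf i$ list the exceptional indices of $I_1,I_2,I_3$, with an arbitrary choice where there is none. Then $\Psi_{\mathbf i,t}-\Psi_{\mathbf i,t_0}=O(\eps)$ on $Q$ for all $t$ in the box. Fix $0<\theta<1-3s$. We apply the interpolation inequality
\[
\|f\|_{C^j(Q)}\leqslant C\,\|f\|_{C^0(Q)}^{1-j/N}\,\|f\|_{C^N(Q)}^{j/N}
\]
with $N$ large. It shows that each fixed derivative of $\Psi_{\mathbf i,t}-\Psi_{\mathbf i,t_0}$ is $O(\eps^{1-\theta})$.

Put $f=\partial^{\beta(\mathbf i)}\Psi_{\mathbf i,t_0}$. For small $\eps$, the part of $B$ arising from our box lies in
\[
\{\rho\in Q:\ |f(\rho)|\leqslant C\eps^{1-\theta},\ |\partial_{l(\mathbf i)}f(\rho)|\geqslant c/2\}.
\]
Cut each line in the direction $l(\mathbf i)$ into a bounded number of intervals on which $\partial_{l(\mathbf i)}f$ varies by at most $c/4$. Each interval meets this set in length $O(\eps^{1-\theta})$. Summing over the boxes, $B$ has outer measure $O(\eps^{1-\theta-3s})$, which tends to $0$.

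(ii) Let $\Gamma'=\Gamma_m$ be given by Lemma~\ref{lem:submersion}, and let $\mathcal T$ be a compact set of triples meeting every $\Gamma'$-orbit. Each series $\sum_\gamma e^{-sa_k(\rho_0(\gamma))}$ has critical exponent $1$ \cite{PS,PSW}, so $h_1(\rho_0|_{\Gamma'})=1$. Apply Lemma~\ref{lem:cover} to $\Gamma'$ with $r=1$ and $1<s<4/3$. By (A2) and the implicit function theorem, we may shrink $Q$ so that, for all $t\in\mathcal T$, the preimage in $Q$ of a set of volume $v$ under $\rho\mapsto\xi_\rho(t)$ has measure at most $Cv$.

Choose a triple $t_0\in\mathcal T$ in each of the $O(\eps^{-3s})$ boxes that meet $\mathcal T$. If $\rho\in Q\setminus U_n(\Gamma')$, then some $\xi_\rho(t_0)$ lies within $O(\eps)$ of $S(\R)$. This real algebraic set has codimension at least $4$, so its $O(\eps)$-neighborhood has volume $O(\eps^4)$. Hence $Q\setminus U_n(\Gamma')$ has measure $O(\eps^{4-3s})$, which tends to $0$.
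\end{proof}

For the cases $n=3,4$ of Theorem~\ref{thm:main} we need two more lemmas. For $x\in\partial\Gamma$, let $v_x$ span $\xi^1_\rho(x)$, and let $\varphi_x$ be a linear functional with kernel $\xi^{n-1}_\rho(x)$. Put
\[
T(x,y,z)=\frac{\varphi_x(v_y)\,\varphi_y(v_z)\,\varphi_z(v_x)}{\varphi_y(v_x)\,\varphi_z(v_y)\,\varphi_x(v_z)}.
\]
If there is a form $J$ with $\varphi_p$ proportional to $J(v_p,\cdot)$ at the three points, then $T=\nu$. This is the case for Teichm\"uller representations. As $T$ never vanishes, $F_t=\log(\nu T(t))$ is an analytic function on $\HIT_n$. Let $\lambda_1,\lambda_n$ be the eigenvalues of $\rho(\gamma)$ of largest and smallest modulus, and let $\sigma_1,\sigma_n$ be its extreme singular values. Set
\[
f_\gamma(\rho)=\log(\lambda_1\lambda_n),\qquad\chi_\gamma(\rho)=\log(\sigma_1\sigma_n).
\]
Both change sign when $\gamma$ is inverted. For $n=3,4$ we have $(a_1-a_{n-1})(\rho(\gamma))=\kappa\chi_\gamma(\rho)$, with $\kappa=3,2$ respectively. So $\chi$ is almost additive in the sense of \eqref{eq:add}.

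\begin{lemma}\label{lem:sign}
For every non-empty connected open set $O\subset\HIT_n$, there is a triple $t$ such that $F_t$ takes both signs on $O$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:dominant}, no $F_t$ vanishes identically on $O$. So the positively oriented triples fall into two disjoint open sets, according to the sign that $F_t$ takes on $O$. By connectedness, one of them is empty. It therefore suffices to find finitely many triples of the same orientation whose functions $F_t$ add up to zero. This is an instance of the relation of \cite{BD} used above, and we check it directly.

Let $a,b,c$, with $abc=1$, be the boundary elements of a pair of pants, with the boundary orientation. The triples $(a^+,b^+,c^+)$ and $(b^+,a^+,bc^+)$ span adjacent ideal triangles. They have the same orientation, which does not depend on the pair of pants. We claim that
\[
F_{(a^+,b^+,c^+)}+F_{(b^+,a^+,bc^+)}=-(f_a+f_b+f_c).
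\]
To see this, choose $v$ and $\varphi$ at $bc^+$ by transporting those at $c^+$ by $b=a^{-1}c^{-1}$. Note that $\gamma$ multiplies $v_{\gamma^+}$ by $\lambda_1$ and $\varphi_{\gamma^+}$ by $\lambda_n^{-1}$. The factors pairing $a^+$ with $b^+$ cancel. The other factors involving $b^+$ contribute $-f_b$, and those involving $a^+$ contribute $-f_a-f_c$. Now sum over a pants decomposition. Each curve occurs once with each orientation, so the total is zero.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $n\in\{3,4\}$ and let $Q\subset\HIT_n$ be compact. Suppose that $\gamma_m\to x$ and $\gamma_m^{-1}\to y$. Let $(p_m,q_m,z_m,z'_m)\to(p,q,z,z')$ in $(\partial\Gamma)^4$, where $(p,q,x)$ and $(z,z',y)$ are triples. Then for large $m$ there are continuous functions $E_m$ on $Q$ such that $E_m-\chi_{\gamma_m}$ is uniformly bounded, and
\[
F_{(p_m,q_m,\gamma_mz_m)}=F_{(p_m,q_m,\gamma_mz'_m)}\quad\text{at every zero of }E_m.
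\]
\end{lemma}

\begin{proof}
Enlarge $Q$ so that it is connected and contains a Teichm\"uller representation. We drop the index $m$, and write $Z=\gamma z$ and $Z'=\gamma z'$. Then $T(p,q,Z)/T(p,q,Z')=X/X^*$, where
\[
X=\frac{\varphi_q(v_Z)\varphi_p(v_{Z'})}{\varphi_q(v_{Z'})\varphi_p(v_Z)}
=1+\frac{(\varphi_q\wedge\varphi_p)\big(\wedge^2\!\rho(\gamma)(v_z\wedge v_{z'})\big)}{\varphi_q(\rho(\gamma)v_{z'})\,\varphi_p(\rho(\gamma)v_z)}
\]
and $X^*$ is the same quantity for the dual representation. Take $v_z,v_{z'},\varphi_p,\varphi_q$ of norm $1$. By (A1) and (A3), for large $m$ the last numerator is comparable in modulus to $\sigma_1\sigma_2$ and the denominator to $\sigma_1^2$, uniformly on $Q$. Thus
\[
\log|X-1|=-a_1(\rho(\gamma))+O(1),\qquad\log|X^*-1|=-a_{n-1}(\rho(\gamma))+O(1).
\]
In particular $X-1$ and $X^*-1$ do not vanish on $Q$. They agree at a Teichm\"uller representation, so they have the same sign on $Q$. Take $E=\kappa^{-1}\log\big((X^*-1)/(X-1)\big)$.
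\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geqslant5$ the interior is non-empty by Theorem~\ref{thm:open}(i). Let $n\in\{3,4\}$, and suppose that $O\subset\HIT_n$ is a non-empty connected open set of strongly dense representations. We will find $\rho\in O$ for which a non-abelian subgroup preserves a form.

\smallskip
{\em Step 1: a cube in $O$.} Take $t=(p,q,x)$ as in Lemma~\ref{lem:sign}. The zero set of $F_t$ is stratified by submanifolds, and strata of codimension at least two do not separate $O$. So $F_t$ changes sign across some smooth piece of hypersurface $W\subset O$.

We use Benoist's theorem \cite{Benoist} that the Jordan projections of a Zariski-dense subgroup of a real semisimple group span the Cartan subspace. It gives $\delta\in\Gamma$ such that, after shrinking $W$, the function $f_\delta$ has no zero on $W$. Suppose that all the ratios $f_\gamma/f_\delta$ agree at two points $\rho,\rho'\in W$. By the same theorem, $(\rho,\rho')$ is not Zariski-dense in $\PGL_n\times\PGL_n$. By Goursat's lemma, the projectivizations of $\rho$ and $\rho'$ then differ by an automorphism of $\PGL_n$. So each common level set of the ratios lies in finitely many conjugacy classes, and has dimension at most $n^2-1<\dim W-2$. By the constant rank theorem, three of the ratios have independent differentials on $W$ at some point $\rho_0$.

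We obtain functions $f_i=f_{\gamma_i}+c_if_\delta$, for $i=1,2,3$, that vanish at $\rho_0$ and have independent differentials on $W$ there. No $\gamma_i$ commutes with $\delta$, since $f_{\gamma_i}/f_\delta$ would then be constant. Let $f_0$ be a defining function for $W$ near $\rho_0$ with the same sign as $F_t$. We can choose an embedded four-dimensional cube $Q\subset O$, centered at $\rho_0$, on which $f_0,f_1,f_2,f_3$ are the coordinates.

\smallskip
{\em Step 2: long elements.} We claim that for $i\in\{1,2,3\}$ and any $x',y'\in\partial\Gamma$, there is a sequence $k_m\in\Gamma$ with
\[
k_m\to x',\qquad k_m^{-1}\to y',\qquad\chi_{k_m}/m\to f_i\ \text{ uniformly on }Q.
\]
By \eqref{eq:add}, the sequence $\gamma_i^m\delta^{\lfloor c_im\rfloor}$ has the last property. It converges to a point of $\partial\Gamma$, and so does its inverse. Multiplying on the left and on the right by fixed elements changes $\chi$ by a bounded amount, and moves these two limits independently in dense orbits. A diagonal argument proves the claim.

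Fix a triple $(z,z',y)$, and choose sequences with
\begin{align*}
\alpha_m&\to p,&\alpha_m^{-1}&\to q,&\chi_{\alpha_m}/m&\to f_1,\\
\beta_m&\to x,&\beta_m^{-1}&\to y,&\chi_{\beta_m}/m&\to f_2,\\
\eta_m&\to z,&\eta_m^{-1}&\to z',&\chi_{\eta_m}/m&\to f_3.
\end{align*}
Put $w_m=\beta_m\eta_m\beta_m^{-1}$. By the convergence property of the action on $\Gamma\cup\partial\Gamma$, we have $(\alpha_m^+,\alpha_m^-)\to(p,q)$ and $w_m^{\pm1}\to x$. Moreover
\[
w_m\alpha_m^+=\beta_mz_m,\qquad w_m^{-1}\alpha_m^+=\beta_mz'_m,\qquad\text{with }z_m\to z,\ z'_m\to z'.
\]
From \eqref{eq:add} we get $\chi_{w_m}=\chi_{\eta_m}+O(1)$. Applying \eqref{eq:add} to the powers of $\alpha_m$ gives $f_{\alpha_m}=\chi_{\alpha_m}+O(1)$.

\smallskip
{\em Step 3: four equations.} Apply Lemma~\ref{lem:edge} twice, with $(p_m,q_m)=(\alpha_m^+,\alpha_m^-)$. Applied to $\beta_m$ and the points $z_m,z'_m$, it gives functions $E_m$. Applied to $w_m$ and the points $\alpha_m^+,\alpha_m^-$, it gives functions $E'_m$. Uniformly on $Q$,
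\[
\big(F_{(\alpha_m^+,\alpha_m^-,w_m\alpha_m^+)},\ f_{\alpha_m}/m,\ E_m/m,\ E'_m/m\big)\longrightarrow(F_t,f_1,f_2,f_3).
\]
For large $m$, each of the four functions on the left therefore has opposite signs on the corresponding pair of opposite faces of $Q$. By the Poincar\'e--Miranda theorem they have a common zero $\rho\in Q$.

Put $\alpha=\alpha_m$ and $\alpha'=w_m\alpha_mw_m^{-1}$. Let $x_1,x_2,x_3,x_4$ be the points $\alpha^+,\alpha^-,w_m\alpha^+,w_m\alpha^-$. They are distinct for large $m$, so $\alpha$ and $\alpha'$ do not commute. At $\rho$ we have $f_\alpha=f_{\alpha'}=0$, and $F_{(\alpha^+,\alpha^-,\,\cdot\,)}$ vanishes at $w_m\alpha^+$, $w_m\alpha^-$ and $w_m^{-1}\alpha^+$. Translating the last triple by $w_m$, we obtain
\[
T(x_1,x_2,x_3)=T(x_1,x_2,x_4)=T(x_1,x_3,x_4)=\nu.
\]

{\em Step 4: the form.} Write $v_i,\varphi_i$ for $v_{x_i},\varphi_{x_i}$. Scale $\varphi_2,\varphi_3,\varphi_4$ so that $\varphi_1(v_j)=\nu\varphi_j(v_1)$. The three equations above then give $\varphi_i(v_j)=\nu\varphi_j(v_i)$ for all $i,j$. Since $n\leqslant4$, the $v_i$ span $\R^n$ and the $\varphi_i$ span its dual, by (A1). It follows that every linear relation among the $v_i$ also holds among the $\varphi_i$, and that $J(v_i,\cdot)=\varphi_i$ defines a form $J$.

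The matrix $\rho(\alpha)$ multiplies the isotropic vectors $v_1,v_2$ by $\lambda_1,\lambda_n$, and $\lambda_1\lambda_n=1$. So it preserves $J$ on their span. The orthogonal complement is $\ker\varphi_1\cap\ker\varphi_2$, on which $\rho(\alpha)$ acts with determinant $1$. This complement is a line if $n=3$ and a symplectic plane if $n=4$. Hence $\rho(\alpha)$ preserves $J$. So does $\rho(\alpha')$, by the same argument with $v_3,v_4$. This contradicts the strong density of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Audibert and Zshornack \cite{AZ} proved that the representations into $\SL_n(\Q)$ are dense in the Hitchin component. With Theorem~\ref{thm:main}, this gives the last assertion.

For the first, let $\rho_1$ be a Teichm\"uller representation in $\SL_{n-1}(\R)$. Then $\rho_1\oplus1$ is projective Anosov, so its limit lines and hyperplanes define a function $T$ on triples. This function is identically $(-1)^{n-2}=-\nu$. By the stability of Anosov representations \cite{GW} and cocompactness on triples, $\rho_1\oplus1$ has an open neighborhood $O'$ in $\Hom(\Gamma,\GL_n(\C))$ consisting of projective Anosov representations with $T\neq\nu$ on every triple. Under a representation in $O'$, no non-abelian subgroup preserves a form $J$. Otherwise $\varphi_x$ would be proportional to $J(v_x,\cdot)$ at the attracting points $x$ of that subgroup, and $T=\nu$ at three such points.

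The variety $\mathcal R=\Hom(\Gamma,\GL_n)$ is absolutely irreducible and rational over $\Q$, by Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC}. So its smooth locus satisfies weak approximation over $K$. Representations centralized only by scalars are smooth points \cite{Goldman}. This applies to every $\rho_0\in\HIT_n$. It also applies to the non-split extensions of the trivial representation by $\rho_1$. These exist because $H^1(\Gamma,\rho_1)\neq0$, and they have conjugates arbitrarily close to $\rho_1\oplus1$. Thus $O'$ contains a smooth real point.

Since $K\neq\Q$, there is an embedding $\sigma\colon K\to\C$ defining a second archimedean place. By weak approximation, we can choose $\rho\in\mathcal R(K)$ arbitrarily close to $\rho_0$ with $\sigma\circ\rho\in O'$. Then $\bar\rho=(\det\rho)^{-1/n}\rho$ is a point of $\HIT_n$ close to $\rho_0$, whose projectivization takes values in $\PGL_n(K)$.

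Suppose that $\bar\rho$ is not strongly dense. By Lemma~\ref{lem:form}, $\bar\rho(\Gamma')$ preserves a form for some non-abelian $\Gamma'$. Replace $\Gamma'$ by its commutator subgroup, which is again non-abelian and on which $\bar\rho=\rho$. Invariance of a form is a system of linear equations over $K$, so $\rho(\Gamma')$ preserves a form with coefficients in $K$. Applying $\sigma$ contradicts $\sigma\circ\rho\in O'$.
\end{proof}

\end{document}
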